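% Claude. Autonomous unpublished manuscript
\magnification\magstephalf
\parskip3pt
\baselineskip14pt
\def\E{{\rm E}\,}
\def\Var{{\rm Var}\,}
\def\sect#1{\medskip\noindent{\bf #1}}
\def\bib[#1] {\smallskip\noindent\hangindent 24pt\hbox to24pt{[#1]\hfil}}

\centerline{\bf Full Hash Tables and Symmetry}
\bigskip

{\baselineskip12pt\narrower\noindent
{\bf Abstract.} Knuth asked in 1973 whether the best single-hashing scheme
for a full table is always cyclic. Yao proved in 1985 that no
open-addressing scheme can fill $M$ cells with fewer than
$\ln M-\ln\ln M-O(1)$ probes per key. We improve Yao's bound to the optimal
$\ln M-O(1)$, and we answer Knuth's question in the negative. Cyclic schemes
are beaten in a full table of eight cells, and in every large table that is
filled except for a suitable constant number of cells.
\smallskip}

A hash table with {\it open addressing\/} has $M$ cells, initially empty.
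Each arriving key brings a {\it probe sequence}, which is a permutation of
the cells, and is stored permanently in the first empty cell of that
sequence. A {\it scheme\/} is a distribution from which the sequences are
drawn independently. Let $C_N$ be the expected number of probes per key when
$N$ keys are inserted; this is also the cost of a successful search. We
write $k=M-N$ and $T_N=(N/M)\,C_N$. The uniform distribution on permutations
has $T_N=\ln(M/k)+O(1/k)$ for $k\geq1$, and $C_M=\ln M+\gamma-1+o(1)$.

A {\it single-hashing\/} scheme has just $M$ equally likely sequences, one
beginning at each cell. It is {\it cyclic\/} if they have the form
$(h,\,h+p_1,\ldots,h+p_{M-1})$ modulo~$M$ with fixed offsets, as in linear
probing. More generally it is {\it transitive\/} if the permutations of the
cells that preserve the set of sequences form a transitive group. The
following research problem, rated M49, is paraphrased from [6, Section 6.4]:

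{\narrower\smallskip\noindent
{\bf Exercise 62}\ \ Among all single-hashing schemes on $M\leq5$ cells,
those that minimize $C_M$ are cyclic. Does the same hold for every~$M$?
\smallskip}

\noindent
We shall prove three statements.

\item{(A)} {\sl Every scheme has $C_M\geq\ln M-12$, and
$T_N\geq\ln(M/k)-O(k^{-1/3})$ for $1\leq k<M$, with an absolute implied
constant.}

\item{(B)} {\sl There is a constant $K$ such that, whenever $K\leq k\leq M/K$,
the cost $C_N$ of every transitive single-hashing scheme exceeds that of the
best single-hashing scheme by at least $1/K$.}

\item{(C)} {\sl When $M=8$, no cyclic scheme minimizes $C_M$ among
single-hashing schemes.}

\noindent
Sections 1 and 2 prove (A), sections 3--6 use it to prove (B), and section~7
proves~(C).

\sect{1. Exponential capacities.}
Let $\lambda_c(V)$ be the probability that the next key probes cell~$c$ when
$V\neq\emptyset$ is the set of empty cells. It can only increase as $V$
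shrinks, and $\sum_{c\in V}\lambda_c(V)=1$.

Give the cells independent exponential capacities $\xi_c$ of mean~1, and
replace the keys by a fluid. While $V(t)$ is the set of unfilled cells, each
$c\in V(t)$ receives fluid at rate $\lambda_c(V(t))$. The table is full at
time $Z=\sum\xi_c$. Whenever a cell fills, the remaining capacities are again
independent exponentials. Hence $V(t)$ passes through the same Markov chain
of sets as the real table, with independent exponential holding times of
mean~1. Put
$$Y_c(s)=\int_0^{(Z-s)^+}\lambda_c\bigl(V(t)\bigr)\,dt\,,\qquad
g(u,s)={1\over M}\sum_c\E\bigl(Y_c(s)\mid\xi_c>u\bigr)$$
for $u,s\geq0$. Then $C_M=g(0,0)$. We can also write
$g(u,s)=\E\sum_cw_c(u)Y_c(s)$, where $w_c(u)=e^u/M$ if $\xi_c>u$ and
$w_c(u)=0$ otherwise. Four inequalities will be needed.

Increasing a capacity can only enlarge every $V(t)$. Otherwise some cell
would be the first to fill in the new system while unfilled in the old one,
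although it had received no more fluid. Conditioning on $\xi_c>u$ amounts to
adding $u$ to~$\xi_c$, and hence to~$Z$. Therefore
$$g(u+d,s+d)\leq g(u,s)\qquad(d\geq0)\,.\eqno(1.1)$$

The integrand of $Y_c(s)$ is nondecreasing in~$t$, so $Y_c$ is convex. If
$\Delta(u)=g(u,s)-g(u,s+r)$ with $r>0$, it follows that
$$g(u,s+r)-g(u,s+r+1)\leq\Delta(u)/r\,.\eqno(1.2)$$

The differences $w_c(u+1)-w_c(u)$ are independent, with mean zero and
variance at most $e^{u+1}/M^2$. By Doob's inequality, their largest absolute
partial sum along a fixed permutation has mean at most $2\sqrt{e^{u+1}/M}$.
Every key probes an initial segment of its permutation, whatever $V$ may be.
So the same bound holds for the mean of
$\max_V\bigl|\sum_c(w_c(u+1)-w_c(u))\lambda_c(V)\bigr|$. Since $\Delta$
involves a time interval of length at most~$r$,
$$\Delta(u+1)\leq\Delta(u)+2r\sqrt{e^{u+1}/M}\,.\eqno(1.3)$$

Finally, $Y_c(s)$ is at least $\xi_c$ minus the capacity still unused in~$c$
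at time $(Z-s)^+$, and the unused capacities add up to at most~$s$. Thus
$$g(u,s)\geq u+1-se^u/M\,.\eqno(1.4)$$

\sect{2. The general lower bound.}
By (1.2), and then by (1.1) and (1.3),
$$\eqalign{g(u+1,s)&\leq g(u+1,s+r+1)+(1+1/r)\,\Delta(u+1)\cr
&\leq g(u,s)+\Delta(u+1)/r+2r\sqrt{e^{u+1}/M}\,.\cr}$$
Let $a(l)=g(\ln M-l,s)-\ln M$, and take $u+1=\ln M-l$ and $r=e^{l/4}$. If
$s+r\leq e^l$, then (1.4) gives $\Delta(u+1)\leq a(l)+l$. Consequently
$$a(l+1)\geq a(l)-\bigl(a(l)+l+2\bigr)\,e^{-l/4}\,.\eqno(2.1)$$
The right side increases with $a(l)$, so we may replace $a(l)$ by any lower
bound.

For a full table let $s=0$. We may assume that $\ln M\geq9$. Choose
$l\in[8,9)$ so that $\ln M-l$ is an integer. Then $a(l)\geq1-l$ by (1.4), and
repeated use of (2.1) yields
$$C_M-\ln M=a(\ln M)\geq1-l-\sum_{i\geq0}(i+3)\,e^{-(l+i)/4}
\geq1-l-30e^{-l/4}>-12\,.\eqno(2.2)$$
The case $k=1$ follows, because $T_{M-1}\geq T_M-1$.

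For $k\geq2$ let $s=k+k^{2/3}$. Choose $l\in[4\ln k,\,4\ln k+1)$ so that
$\ln M-l$ is a nonnegative integer, or let $l=\ln M$ if $M<k^4$. With
$d=l-\ln k$, inequalities (1.1) and (1.4) give
$$a(l)\geq g\bigl(\ln(M/k),s+d\bigr)-\ln M\geq-\ln k-O(k^{-1/3})\,.$$
Iterating (2.1) loses only $O((\ln k)/k)$ more, so
$g(0,s)\geq\ln(M/k)-O(k^{-1/3})$. If $\Gamma$ is the sum of the last $k$
holding times, then $T_N\geq g(0,s)-\E(\Gamma-s)^+$, and the last term is
exponentially small in~$k^{1/3}$. This proves~(A).

\sect{3. The excess of a transitive scheme.}
Suppose that (B) is false. Then there is a sequence of transitive schemes,
with $k\to\infty$ and $k/M\to0$, whose costs are within $o(1)$ of the
optimum. Their costs satisfy
$$T_N\leq\ln(M/k)+2+o(1)\,.\eqno(3.1)$$
Indeed, let each sequence continue after its first cell with independent
uniform cells. (Deleting repetitions produces a permutation and saves
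probes.) A key that arrives when $j$ cells are empty reads at most $M/j$ new
entries on average, and on average fewer than $j/M$ later keys will use the
same sequence and read them again.

The keys that use a given sequence form a {\it class}. Let the classes
receive keys from independent Poisson processes of rate~1. Adding a key, or
filling a cell from outside, can only enlarge the occupied set at all later
times. We may therefore use Harris's inequality, which says that two
increasing functions of a Poisson process have nonnegative covariance
[8, Theorem 20.4].

Say that a class is {\it open\/} to~$c$ when all the cells before~$c$ in its
sequence are occupied. Let $H_c(t)$ be the integral, from 0 to~$t$, of the
number of classes open to~$c$. By symmetry every cell is empty at time
$t\leq1$ with the same probability~$v(t)$, so
$1-t\leq v(t)\leq1-t+M^{-1/2}$. Fix a cell~$c$, and let $\Pr_t$ and
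${\rm E}_t$ denote conditioning on its being empty at time~$t$. By
transitivity, $c$ is the $j$th entry of exactly one sequence. Let $A_j(t)$ be
the event that this class is open to~$c$ at time~$t$, and put
$$r_j(t)=\Pr\bigl(A_j(t)\bigr)\,,\qquad
\kappa_j(t)=r_j(t)-\Pr\nolimits_t\bigl(A_j(t)\bigr)\geq0\,.$$
Since $-v'/v=\sum(r_j-\kappa_j)$, the {\it excess\/}
$$X_M(t)=\E H_c(t)+\ln v(t)\eqno(3.2)$$
starts at zero and has derivative $\kappa=\sum\kappa_j\geq0$. We claim that,
for each fixed $t<1$,
$$T_N\geq\ln(M/k)+X_M(t)-o(1)\,.\eqno(3.3)$$

Let $n_c$ count the probes of~$c$ made after time~$t$ by the first $N$ keys,
so that $T_N=\E H_c(t)+\E n_c-o(1)$. Let $V$ be the set of empty cells at
time~$t$, and write $v=v(t)$. Deleting all other cells from the sequences
leaves a scheme on~$V$, to which (A) applies. Thus $\sum_{c\in V}n_c$ has
conditional mean at least $|V|\bigl(\ln(|V|/k)-o(1)\bigr)$. Symmetry and the
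convexity of $x\ln x$ now give ${\rm E}_t\,n_c\geq\ln(Mv/k)-o(1)$. It remains
to show that ${\rm E}_t\,n_c\leq\E n_c+o(1)$.

Let $t'=N/M-M^{-2/5}$. Between $N-2M^{3/5}$ and $N$ keys arrive by time~$t'$,
except with superpolynomially small probability. Harris's inequality takes
care of the probes made before~$t'$. A later key that probes the set~$P$
contributes $|P|/M$ to $\E n_c$, and it contributes $w(P)=|P\cap V|/(Mv)$ to
${\rm E}_t\,n_c$. The indicators of the empty cells have nonnegative
covariances, with row sums $(\Var|V|)/M\leq1$. Hence a fixed set~$P$ has
$\Var w(P)\leq|P|/(Mv)^2$, and
$$\E\bigl(w(P)-(1+\theta)|P|/M\bigr)^+\leq1/(\theta Mv^2)\,.$$
Take $\theta=(\ln M)^{-2}$, and apply this to the initial segments of a
sequence whose lengths are $\min(M,\lfloor(1+\theta)^i\rfloor)$. All its
initial segments then satisfy $w(P)\leq(1+\theta)^2|P|/M$, up to a common
error of mean $O((\ln M)^5/M)$. The sequences of the at most $2M^{3/5}$
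remaining keys are independent of~$V$, so their errors add up to~$o(1)$. Also
$\theta T_N=o(1)$ by (3.1). This proves (3.3).

By (3.1), (3.3), and Helly's theorem, we can pass to a subsequence along
which $X_M$ converges on $[0,1)$ to a nondecreasing function~$X$. Its limit
$X(1)$ at the right endpoint lies in $[0,2]$, and
$$\liminf\,\bigl(T_N-\ln(M/k)\bigr)\geq X(1)\,.\eqno(3.4)$$
We shall obtain a contradiction by constructing schemes that do better.

\sect{4. Growth of the excess.}
First we show that symmetry forces the excess to keep growing. There is a
constant $\beta>0$ such that
$$X(1)-X(1-y)\geq\beta y\qquad(0<y\leq1)\,.\eqno(4.1)$$

Let $s<t$, and let $G$ be the conditional mean of $H_c(t)-H_c(s)$, given the
history up to time~$s$. The proof that $X_M\geq0$ works from any initial
state. So if $c$ is empty at time~$s$, it remains empty until~$t$ with
conditional probability at least~$e^{-G}$. Therefore the relative entropy of
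$\Pr_s$ with respect to $\Pr_t$, on histories up to time~$s$, is at most
$${\rm E}_s\,G+\ln\bigl(v(t)/v(s)\bigr)\leq X_M(t)-X_M(s)\,;$$
here ${\rm E}_s\,G\leq\E G$ by Harris's inequality. If
$X_M(t)-X_M(s)\leq1/8$, Pinsker's inequality gives
$$\Pr\nolimits_t\bigl(A_j(s)\bigr)\geq r_j(s)-\kappa_j(s)-1/4\,.\eqno(4.2)$$

Next let $\tau$ be the time when $A_j$ first occurs. Discard the keys of that
class which arrive after~$\tau$, and let $\sigma$ be the time when $c$ is
filled in the modified process. The real cell is empty at time~$t$ exactly
when $\sigma>t$ and no key has been discarded. Hence
$$\Pr(\sigma>t)/v(t)={\rm E}_t\,e^{(t-\tau)^+}
\geq1+(t-s)\Pr\nolimits_t\bigl(A_j(s)\bigr)\,.$$
Moreover $v(t)\Pr_t(\tau>t)=\Pr(\tau>t,\,\sigma>t)\geq\Pr(\tau>t)\Pr(\sigma>t)$.
It follows that
$$\kappa_j(t)\geq\bigl(1-r_j(t)\bigr)\,(t-s)\,
\Pr\nolimits_t\bigl(A_j(s)\bigr)\,.\eqno(4.3)$$

Let $y$ be small and then $M$ large, so that $X_M(1-y)-X_M(1-4y)\leq1/8$.
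Suppose that $s\in[1-4y,1-3y]$ and $t\in[1-2y,1-y]$ have $\kappa(s)\leq1$ and
$\kappa(t)\leq1$. For $j\leq1/(10y)$ the union bound gives
$r_j(t)\geq r_j(s)\geq1/2$. If also $j\geq1/(20y)$, then
$$1-r_j(t)=v(t)\sum_{i<j}\bigl(r_i(t)-\kappa_i(t)\bigr)\geq1/50\,.$$
The right sides of (4.2) add up to at least $1/(100y)$ over these~$j$, so
(4.3) gives $\kappa(t)\geq1/5000$. Thus either $\kappa>1$ throughout the
first interval, or $\kappa\geq1/5000$ throughout the second. In both cases
$X_M(1-y)-X_M(1-4y)\geq y/5000$. This proves (4.1) for small~$y$, and
monotonicity extends it to all~$y$.

\sect{5. Partial schemes.}
A {\it partial scheme\/} gives each class a list of distinct cells, beginning
with its own cell. A key that finds its whole list occupied is {\it
rejected}. Define $H_c(t)$ as before, let $v_c(t)$ be the probability that
$c$ is empty at time~$t$, and let $\deg c$ be the number of lists
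containing~$c$. For $0<p<\epsilon<1/4$, put $t^*=1-\epsilon$ and define the
{\it charge\/}
$$\chi(c)=\E H_c(t^*)+\epsilon\deg c+\ln v_c(1)\,.\eqno(5.1)$$
Suppose that a fixed partial scheme on $n$ cells rejects at most
$p\epsilon n/2$ keys on average by time~$t^*$. We claim that, as $k\to\infty$
and $k/M\to0$, there are single-hashing schemes with
$$T_N\leq\ln{M\over k}+{1\over n}\sum_c\bigl(\chi(c)+p\deg c\bigr)
+3\epsilon+o(1)\,.\eqno(5.2)$$

Take $\lfloor M/n\rfloor$ disjoint copies, and give the leftover cells lists
of length one. Fix a small $\theta>0$, and put
$$d_c=\ln\bigl(Mv_c(1-\theta)/k\bigr)+\theta\,,\qquad D=\sum d_c\,,$$
summed over all $M$ cells. Extend every list by independent random cells,
choosing $c$ with probability $d_c/D=(1+o(1))/M$. It suffices to bound the
cost on average over these choices. We may reveal the new entries as they are
first read, taking them from a single independent stream.

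Consider the cells that are empty at time $1-\theta$ in the unextended copies
and are missing from the first $\lceil D\rceil$ entries of the stream. Their
number has mean at most $ke^{-\theta}$ and variance at most~$nk$, because
cells of different copies are nonpositively correlated. So with probability
$1-o(1)$ there are fewer than $k$ of them. The $N$th key arrives after time
$1-\theta$ except with exponentially small probability, and it leaves $k$
cells empty. Hence with probability $1-o(1)$ fewer than $\lceil D\rceil$
entries are read. In the same way Markov's inequality bounds the chance of
reading $\lceil D+xM\rceil$ entries by~$e^{-x}$. Thus the first readings cost
at most $D+o(M)$ on average.

To count the probes within the original lists, fill the first
$\lfloor pM\rfloor$ cells of the stream at time~0 and run the unextended
copies. This process dominates the real one until those entries have been
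used up. In any two copies, the cells are initially filled with
asymptotically independent probabilities $1-e^{-p}$. Such a start is
dominated by letting the keys begin to arrive at time~$-p$. By Chebyshev's
inequality, at most $(p\epsilon/2+o(1))M$ keys are then rejected by time
$t^*-p$, with probability $1-o(1)$. Each such key reads a geometric number of
stream entries with mean at most $(1+o(1))/\epsilon$. So with probability
$1-o(1)$ the domination lasts until time $t^*-p$. The original lists
therefore probe~$c$ at most $\E H_c(t^*)+(\epsilon+p)\deg c+o(1)$ times on
average.

Finally, on average at most $(\epsilon+2p+o(1))M$ keys reach the stream. As
in the proof of (3.1), each causes at most $1+o(1)$ expected rereadings.
Adding the three costs and letting $\theta\to0$ proves (5.2).

\sect{6. A moving front.}
By (4.1), a transitive table would have a smaller excess if it could be
filled abruptly before time~1. We shall arrange many copies in levels, so
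that the overflow from the full levels fills the next one. Starting this
process costs $O(\epsilon)$ per cell, while it saves an amount of order
$\epsilon\ln(1/\epsilon)$.

Let $1/\epsilon$ be a large integer, and put $J=\epsilon^{-10}$,
$S=\epsilon^{-22}$, $Q=\epsilon^{-26}$. A {\it block\/} is a scheme from our
sequence, of sufficiently large size~$m$, with its sequences cut to
length~$J$. Take $Sm$ {\it seed\/} cells, $20Sm$ {\it feeder\/} cells, and
blocks numbered $1,\ldots,L$, where $L$ will be chosen below. The lists are
as follows.

\item{$\bullet$} A feeder class has its own cell, one seed cell, and then
$1/\epsilon$ more feeder cells.

\item{$\bullet$} A seed class has $Q$ seed cells, beginning with its own, and
then one cell from each of the blocks $1,\ldots,L$.

\item{$\bullet$} A class of block $l$ has its $J$ cells in that block, and
then one cell from each of the blocks $l+1,\ldots,L$.

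\noindent
Each position is assigned by a bijection, except that seed classes go to a
block $S$~to one, and feeder classes go to the seed 20 to one.

Form a multigraph whose vertices are the blocks (with their classes), the
other cells, and the other classes. Its edges are the list entries that are
not internal to a block. Every finite cover of large girth defines a partial
scheme. A key can affect a distant cell only through a long chain of keys
with intersecting lists and increasing arrival times, and the expected number
of such chains of length~$i$ is $O(1)^i/i!$ for fixed parameters. So the
process is well defined on the universal cover. Its charges and rejection
rates are limits of those on finite covers whose girth tends to infinity, and
it suffices to work on this tree.

The opening times~$\tau$ of the edges leading to a cell or block are now
independent. Replace each $\tau$ by $\min(\tau,1)$. Such an entry contributes
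a factor $\E e^{\tau-1}$ to $v_c(1)$, so its share of the charge is
$$\E(t^*-\tau)^++\epsilon+\ln\E e^{\tau-1}
\leq\E(\tau-t^*)^++\Var\tau\,.\eqno(6.1)$$
We also need a bound for $j$ seed or feeder cells in one list, each empty
with probability at least~$u$ at a time $t\leq1$. Without that class they are
independently empty with probability at least~$u$, and each of its keys fills
at most one of them. By Markov's inequality for
$2^{\rm keys-empty\ cells}$, and because the class has no keys with
probability at least $1/e$,
$$\Pr(\hbox{all full})\leq e^{1-ju/2}\,,\qquad
\Pr(\hbox{not all full})\geq(1-e^{-ju})/e\,.\eqno(6.2)$$

{\it The seed.} Let $u(t)$ be the probability that a seed cell is empty, and
let $\tau_j$ be the time when the first $j$ cells of a seed list are full.
Two keys of one feeder class fill its seed cell, so
$u({1\over2})\leq({3\over2}e^{-1/2})^{20}<{1\over6}$. Also
$\Pr(\tau_Q>t)\leq-u'\leq21$. By (6.2) we have $-u'\geq0.99$ while
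$u\geq12/Q$, and $-u'\geq Qu/40$ afterwards. Hence $u$ reaches $12/Q$ at a
time $\hat t\in[0.04,0.7]$, and for $1\leq j\leq Q$
$$\Pr(\tau_j\leq\hat t-x)\leq e^{1-jx/3}\,,\qquad
\Pr(\tau_j>\hat t+x)\leq12\,e^{-Qx/40}\,.$$
Thus $\E(\tau_j-\hat t\,)^2=O(j^{-2})$. By (6.1), a seed cell has
charge~$O(1)$.

{\it The feeders.} By time~$\hat t$ the feeders have supplied on average at
least $1/4$ of a key per seed cell. So a feeder cell is still empty at time~1
with probability at least $1/80$. By (6.2) it has $\E H_c(1)=O(1)$, hence
charge~$O(1)$. A feeder class rejects at most $e^{1-1/(160\epsilon)}$ keys on
average.

{\it The front.} A cell of block $l+1$ belongs to $S+l$ lists from outside
that block. Let $F_l(t)=\sum\E(t-\tau)^+$, summed over those entries. This is
the expected number of keys that have passed beyond block~$l$, per cell of a
block; the latter description also defines~$F_L$. Put $t_0=\E\tau_Q$ and
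$$z_l(t)=S(t-t_0)-l(1-t)=(S+l)(t-t_l)\,,\qquad
1-t_l={S(1-t_0)\over S+l}\,.$$
Then $z_0^+\leq F_0\leq z_0^++\epsilon^3$, since $S/Q=\epsilon^4$. Let $L$ be
least such that $z_L(t^*)\leq-\epsilon^{-3}$. Then $L=\Theta(S/\epsilon)$ and
$t_L=t^*+O(\epsilon^{19})$.

Let $u_l(t)$ be the probability that a cell of block~$l$ is empty, and let
$u_*(t)$ be the same probability in an isolated block. Conservation of keys
and the bound $e^{-x}\leq1-x/2$ on $[0,1]$ give
$$F_{l+1}=F_l-(1-t)+u_{l+1}\,,\qquad u_{l+1}\leq u_*\,e^{-F_l/2}\,.\eqno(6.3)$$
In particular $F_l\geq z_l^+$. A key rejected by an isolated block would need
more than $J$ probes in the uncut scheme. So for $t\leq1-\epsilon/2$ we have
$u_*\leq1-t+(3+\ln(2/\epsilon))/J\leq1-t+\epsilon^9$.

If $z_l\geq1/\epsilon$, all of $u_1,\ldots,u_{l+1}$ are at most
$e^{-1/(2\epsilon)}$, so
$$F_l\leq z_l+2\epsilon^3\,.\eqno(6.4)$$
If $z_l<1/\epsilon$, then $t\leq1-\epsilon/2$. Let $i$ be the first index
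with $z_i<1/\epsilon$; the same reasoning gives
$F_i\leq z_i^++2\epsilon^3$. While $F_j\leq2/\epsilon$, recurrence (6.3)
implies
$$F_{j+1}\leq F_j-(1-t)(1-e^{-F_j/2})+\epsilon^9
\leq(1-\epsilon^2/8)\,F_j+\epsilon^9\,.$$
Hence $F_l\leq F_i\,e^{-\epsilon^2(l-i)/8}+8\epsilon^7$. When $z_i>0$ we have
$l-i\geq z_l^-=\max(0,-z_l)$. Therefore
$$F_l\leq\epsilon^{-1}e^{-\epsilon^2z_l^-/8}+3\epsilon^3\,,\qquad
F_L(t^*)\leq9\epsilon^7\,.\eqno(6.5)$$

{\it Outside entries.} The outside entries of a cell of block $l+1$ satisfy
$$\sum\E(\tau-t)^+=F_l(t)-F_l(1)+(S+l)(1-t)\leq F_l(t)-z_l(t)\,.$$
Consequently, by (6.4) and (6.5),
$$\sum\Var\tau\leq\sum\E(\tau-t_l)^2\leq2\int_0^1(F_l-z_l^+)\,dt
=O(\epsilon^3)\,.$$
Also $\sum\E(\tau-t^*)^+\leq2\epsilon^3$, except in the last
$O(\epsilon^{-4})$ blocks, where it is $O(\epsilon^{-3})$. By (6.1), the
outside entries contribute $O(\epsilon^3)$ to the average charge.

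{\it Inside entries.} Let $c$ lie in block $l+1$, and put
$\delta=\epsilon^{11}$. By time $t_l-\delta$ the cells of this block have
been probed from outside independently, each with probability at most
$F_l(t_l-\delta)\leq4\epsilon^3$. As in section~5, these probes are dominated
by starting the uncut scheme $\epsilon^2$ earlier. After time $t_l-\delta$ we
regard all $J$ inside entries of~$c$ as open. By (3.2), they contribute at
most
$$X_m(t_l+\epsilon^2)-\ln(1-t_l)+J(1-t_l)+O(\epsilon)\eqno(6.6)$$
to the first two terms of (5.1).

If $c$ is empty at time~1, three independent events have occurred. First, no
outside key has reached~$c$; this was counted in (6.1). Second, $c$ is empty
at time~$t_l$ in the isolated block. Third, either its $J$ classes receive no
keys between times $t_l+\delta$ and~1, or one of the fewer than $J^2$ cells
preceding it in their lists has escaped all outside probes until time
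$t_l+\delta$. Since $F_l(t_l+\delta)\geq S\delta=\epsilon^{-11}$, the last
two events have joint probability at most
$$(1-t_l+\epsilon^9)\bigl(e^{-J(1-t_l-\delta)}+J^2e^{-S\delta/2}\bigr)
=(1-t_l)\,e^{-J(1-t_l)+O(\epsilon)}\,.$$
Adding its logarithm to (6.6) leaves only
$X_m(t_l+\epsilon^2)+O(\epsilon)$.

{\it The total.} The numbers $t_l$ do not depend on~$m$, so we may choose $m$
to make $X_m\leq X+\epsilon$ at each point $t_l+\epsilon^2$. The seed and
feeders are a fraction $O(\epsilon)$ of the cells. Furthermore
$${1\over L}\sum_{l<L}(1-t_l)={S(1-t_0)\over L}\sum_{l<L}{1\over S+l}
=\Theta\bigl(\epsilon\ln(1/\epsilon)\bigr)\,.$$
By (4.1), the average charge is at most
$$X(1)-\beta'\epsilon\ln(1/\epsilon)+O(\epsilon)\,,\eqno(6.7)$$
where $\beta'>0$ does not depend on~$\epsilon$. By (6.5) and the bound for
the feeders, fewer than $10\epsilon^7/L$ keys per cell are rejected by
time~$t^*$. So we may take $p=\epsilon^5/L$ in section~5. The average degree
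is $O(L+\epsilon Q)=O(L/\epsilon^2)$, and the terms $p\deg c$ in (5.2)
therefore average $O(\epsilon^3)$.

For small $\epsilon$, formulas (5.2) and (6.7) give single-hashing schemes
with $\limsup\bigl(T_N-\ln(M/k)\bigr)<X(1)$. Since our transitive schemes
were within $o(1)$ of optimal, this contradicts (3.4) and proves~(B).

\sect{7. Eight cells.}
Let $M=8$. For $c\in B$, let $d(c,B)$ be the number of sequences in which $c$
is preceded only by members of~$B$. The number $W(B)$ of ways for $|B|$
successive keys to occupy exactly the set~$B$ satisfies
$$W(\emptyset)=1\,,\qquad
W(B)=\sum_{c\in B}d(c,B)\,W(B\setminus c)\,.\eqno(7.1)$$
The next key then costs $1+\Pi(B)/8$ on average, where
$\Pi(B)=\sum_{c\in B}d(c,B)$. Suppose that the sequences are the rows of a
Latin square, as they are in a cyclic scheme. Then $\Pi(B)=28$ when $|B|=7$.
With $(b_2,\ldots,b_6)=(2,4,6,10,16)$, we obtain
$$8C_8={131\over8}+{R\over8^6}\,,\qquad R=\sum_{n=2}^6 8^{6-n}s_n\,,\qquad
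s_n={1\over8}\sum_{|B|=n}W(B)\bigl(\Pi(B)-b_n\bigr)\,.\eqno(7.2)$$

Finding the best cyclic scheme is a finite calculation with (7.1), in which
only one set from each rotation class is needed. The value of $R$ depends
only on $p_1,\ldots,p_5$. Multiplying the offsets by an odd number merely
renames the cells, and this reduces the pairs $(p_1,p_2)$ to twelve. The six
pairs $(1,2)$, $(1,7)$, $(2,4)$, $(2,6)$, $(4,1)$, $(4,2)$ always give
$R>50000$. The best continuations of the other six are as follows:
$$\vbox{\halign{\hfil$#$\hfil&&\qquad\hfil$#$\cr
p_1\ldots p_5&s_2&s_3&s_4&s_5&s_6&R\cr
\noalign{\smallskip}
1\,3\,5\,7\,4&3&13&337&585&1288&46480\cr
1\,4\,6\,3\,2&3&13&340&755&385&47129\cr
1\,5\,3\,6\,7&3&13&337&743&917&47373\cr
1\,6\,4\,5\,3&3&13&337&794&40&46904\cr
2\,1\,5\,6\,3&3&13&353&852&932&49284\cr
2\,3\,7\,6\,1&3&13&326&467&23&43567\cr}}$$

Now keep the first five columns $(h,h+2,h+3,h+7,h+6)$ of the winner; they
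determine $s_2,\ldots,s_5$. The sets $B$ of size five, listed by their
complements up to rotation, have the following values:
$$\vbox{\halign{\hfil$#$\hfil&&\quad\hfil$#$\hfil\cr
\hbox{complement}&012&013&023&014&034&024&025\cr
W&677&625&465&450&480&694&705\cr
\Pi&11&10&9&9&10&10&11\cr}}$$
For a set of size six whose two missing cells are at circular distance 1, 2,
3, or~4, the first five columns contribute respectively
$$W=9047,\ 9504,\ 9345,\ 8784\,;\qquad\Pi=16,\ 15,\ 16,\ 16\,.\eqno(7.3)$$
The sixth entry of a row adds 480 to~$W$ and 1 to~$\Pi$, for the set that
misses the last two cells of that row. Suppose that these eight final pairs
are distinct and that none has distance~2. Then $s_6$ equals $480-9504$ plus
the average of their eight values of~$W$ in (7.3).

The best cyclic scheme uses distance~1 in every row. Distance~4 is cheaper,
but a cyclic scheme would have to use each such pair twice. The Latin square
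$$\matrix{0&2&3&7&6&4&1&5\cr
1&3&4&0&7&5&6&2\cr
2&4&5&1&0&3&7&6\cr
3&5&6&2&1&7&0&4\cr
4&6&7&3&2&1&5&0\cr
5&7&0&4&3&6&2&1\cr
6&0&1&5&4&2&3&7\cr
7&1&2&6&5&0&4&3\cr}$$
has four final pairs at distance~4, three at distance~1, and one at
distance~3, all distinct. Since
$$8\cdot9047-(4\cdot8784+3\cdot9047+9345)=754\,,$$
its cost $C_8$ is less than that of the best cyclic scheme by $754/8^8$. This
proves~(C).

\sect{8. Related work.}
Ullman [10] conjectured that uniform hashing minimizes the cost of successful
search. Yao [11] proved the conjecture asymptotically at every fixed load
below~1, and he obtained $C_M\geq\ln M-\ln\ln M-O(1)$ for full tables.
Sections 1 and~2 follow him in accounting for the probes one cell at a time.
Exponential thresholds of the kind used there are due to Sellke~[9], in the
theory of epidemics. With fixed capacities the fluid is the simultaneous
eating process of Bogomolnaia and Moulin~[2].

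Knuth [6] analyzed random single-hashing schemes, and Ajtai, Koml\'os, and
Szemer\'edi [1] showed that no single-hashing scheme is asymptotically as
good as uniform hashing. Knuth's analysis of linear probing in~[7] uses
rotational symmetry to find the probability that a given cell is empty, and
then conditions on that event; section~3 uses the same device for transitive
schemes. Cyclic schemes are now often called fixed-offset schemes. Guo,
Pettie, and Wan~[4] proved that all of them insert a key with $O(x^2)$
expected probes at load $1-1/x$, using among other things the monotonicity
noted in section~3. Hu et al.~[5] obtained $x^{1+o(1)}$ for quadratic
probing. Tables that fill one level after another appear in the funnel
hashing of Farach-Colton, Krapivin, and Kuszmaul~[3], where they reduce the
cost of the most expensive insertion.

\sect{9. Concluding remarks.}
Exercise 62 is settled by~(C), which rests on the finite calculation in
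section~7. We have not proved that cyclic schemes fail to minimize $C_M$ for
all large~$M$, because (B) stops $K$ keys short of a full table. Those last
keys contribute a constant to~$C_M$, and our estimates leave open the
possibility that a cyclic scheme recovers its loss on them. The best
asymptotic constant in (A) also remains to be found; it lies between $-12$
and $\gamma-1$.

\bigskip
\centerline{References}

\bib[1] M. Ajtai, J. Koml\'os, and E. Szemer\'edi, ``There is no fast single
hashing algorithm,'' {\sl Information Processing Letters\/ \bf7} (1978),
270--273.

\bib[2] Anna Bogomolnaia and Herv\'e Moulin, ``A new solution to the random
assignment problem,'' {\sl Journal of Economic Theory\/ \bf100} (2001),
295--328.

\bib[3] Mart{\'\i}n Farach-Colton, Andrew Krapivin, and William Kuszmaul,
``Optimal bounds for open addressing without reordering,'' arXiv:2501.02305
(2025).

\bib[4] Yuhao Guo, Seth Pettie, and Chengzhang Wan, ``A sharp analysis of
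fixed offset hash tables,'' arXiv:2610.31363 (2026).

\bib[5] Yang Hu, William Kuszmaul, Jingxun Liang, Stefan Walzer, Huacheng Yu,
and Renfei Zhou, ``Quadratic probing insertions are $\epsilon^{-(1+o(1))}$
time,'' arXiv:2608.28512 (2026).

\bib[6] Donald E. Knuth, {\sl Sorting and Searching}, Volume 3 of {\sl The
Art of Computer Programming\/} (Addison--Wesley, 1973; second edition, 1998).

\bib[7] Donald E. Knuth, ``Linear probing and graphs,'' {\sl Algorithmica\/
\bf22} (1998), 561--568.

\bib[8] G\"unter Last and Mathew Penrose, {\sl Lectures on the Poisson
Process\/} (Cambridge University Press, 2018).

\bib[9] Thomas Sellke, ``On the asymptotic distribution of the size of a
stochastic epidemic,'' {\sl Journal of Applied Probability\/ \bf20} (1983),
390--394.

\bib[10] J. D. Ullman, ``A note on the efficiency of hashing functions,''
{\sl Journal of the ACM\/ \bf19} (1972), 569--575.

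\bib[11] Andrew C. Yao, ``Uniform hashing is optimal,'' {\sl Journal of the
ACM\/ \bf32} (1985), 687--693.

\bye
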